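\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Ritt's theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37P05; Secondary 11G09, 12H05, 12H10, 39B12}
\keywords{Poincar\'e functions, B\"ottcher coordinates, hyperderivatives, hypertranscendence, Drinfeld modules}

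\begin{document}

\begin{abstract}
The linearizing coordinates of complex rational maps which satisfy an algebraic differential equation were listed by Ritt and by Becker and Bergweiler. We obtain the corresponding list for separable rational maps over any algebraically closed field of positive characteristic. The hyperderivatives of a Koenigs coordinate generate a field of finite transcendence degree exactly when the map comes from a Drinfeld module. For a B\"ottcher coordinate this happens exactly for power maps and, up to sign, Chebyshev polynomials. In odd characteristic we also show that any algebraic relation between the hyperderivatives forces a relation of order at most three, and we give a dynamical criterion which excludes all relations.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection{Classical setting}

\subsubsection{Poincar\'e functions}

Let $f$ be a complex rational map of degree $d\geq 2$ which fixes $0$ with multiplier $\lambda=f'(0)$. If $|\lambda|>1$, there is a unique meromorphic function $\psi(z)=z+\cdots$ on $\mathbb C$ with
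\[ \psi(\lambda z)=f(\psi(z)). \]
It is called the Poincar\'e function of $f$. Its local inverse $u$, the Koenigs coordinate, solves Schr\"oder's equation $u\circ f=\lambda u$. The exponential, the cosine and the Weierstrass function give rise to examples. In 1926 Ritt \cite{Rit26} proved that no other Poincar\'e function satisfies an algebraic differential equation. We write $T_d$ for the Chebyshev polynomial, normalized by $T_d(y+y^{-1})=y^d+y^{-d}$.

\begin{theorem}[Ritt]
The function $\psi$ is differentially algebraic if and only if $f$ is conjugate to $x^{\pm d}$, to $\pm T_d$ or to a Latt\`es map.
\end{theorem}

\subsubsection{Other fixed points}

At a superattracting fixed point Schr\"oder's equation is replaced by B\"ottcher's equation $u\circ f=u^m$, and at a parabolic one by Abel's equation $u\circ f=u+1$. Becker and Bergweiler first determined the algebraic B\"ottcher coordinates of polynomials \cite{BB93}, and then extended Ritt's classification to all three equations \cite{BB95}. For B\"ottcher's equation their answer reads as follows.

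\begin{theorem}[Becker-Bergweiler]
A B\"ottcher coordinate of $f$ is differentially algebraic if and only if $f$ is conjugate to $x^d$ or to $\pm T_d$.
\end{theorem}

Galois-theoretic approaches to these questions are due to Casale \cite{Cas06} and to Di Vizio and Fernandes \cite{DF21}. The history is told in \cite{Fer21}, and recent work on the transcendence of B\"ottcher coordinates includes \cite{Sal26,Xie22}.

\subsection{Positive characteristic setting}

\subsubsection{Linearizing coordinates} \label{sec:setup}

From now on $K$ is an algebraically closed field of characteristic $p>0$, and $f\in K(x)$ is a separable rational map of degree $d\geq 2$ with $f(0)=0$. We consider two cases.
\begin{itemize}
\item[(K)] The multiplier $\lambda=f'(0)$ is neither zero nor a root of unity. The \emph{Koenigs coordinate} is the unique $u\in x+x^2K[[x]]$ with $u\circ f=\lambda u$.
\item[(B)] After scaling $x$ we have $f=x^m+O(x^{m+1})$ with $m\geq 2$ and $p\nmid m$. The \emph{B\"ottcher coordinate} is the unique $u\in x+x^2K[[x]]$ with $u\circ f=u^m$.
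\end{itemize}
These are the only cases in which one of the three classical equations has an invertible solution. Indeed, Abel's equation would make $f$ of finite order, and so would Schr\"oder's equation with $\lambda$ a root of unity. B\"ottcher's equation with $p\mid m$ would give $f'=0$.

There are examples with no complex counterpart. A polynomial $F$ is called \emph{subadditive} if
\[ F(x^n)=\phi(x)^n \]
for an additive polynomial $\phi=\sum a_ix^{p^i}$ and an integer $n\geq 1$ prime to $p$ (see \cite{Bri13}; we allow $n=1$). If $\deg\phi>1$ and $a_0$ is transcendental over $\Fp$, then $\phi$ defines a Drinfeld $\Fp[\theta]$-module of generic characteristic. The Poincar\'e function of $\phi$ at $0$ is the exponential of this module \cite[Chapter 4]{Gos96}.

\subsubsection{Hyperderivatives}

The hyperderivatives $\partial_nF$ of $F\in K((x))$ are defined by $F(x+t)=\sum_{n\geq 0}\partial_nF(x)\,t^n$. We put
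\[ \delta_n(F):=\trdeg_K K(x,F,\partial_1F,\dots,\partial_nF)\leq n+2. \]

\begin{definition}
The series $F$ is \emph{hyperalgebraic} if $\delta_n(F)$ is bounded. It is \emph{hypertranscendental} if $\delta_n(F)=n+2$ for all $n$.
\end{definition}

In characteristic zero every series has one of these two properties, because a single differential equation bounds $\delta_n$. In characteristic $p$ this is false, even for Koenigs coordinates (see Remark \ref{rem:between}). Hypertranscendence has been proved for certain solutions of linear Frobenius equations, for instance for the Anderson-Thakur function by Maurischat \cite{Mau18}. The equations above are nonlinear, and to our knowledge the following problem was open.

\begin{problem} \label{problem}
Determine the hyperalgebraic Koenigs and B\"ottcher coordinates in characteristic $p$.
\end{problem}

\subsection{Main results}

\subsubsection{Statements of the main results}

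We solve Problem \ref{problem} for every $p$, with no assumption on the degree or on the ramification of $f$. In case (K), Drinfeld modules take the place of all three classical families.

\begin{theoremx} \label{thm:A}
In case (K), the coordinate $u$ is hyperalgebraic if and only if $f$ is conjugate to a subadditive polynomial.
\end{theoremx}

In case (B) the list is the classical one.

\begin{theoremx} \label{thm:B}
In case (B), the following are equivalent:
\begin{enumerate}
\item $u$ is hyperalgebraic;
\item $u$ is algebraic over $K(x)$;
\item $f$ is conjugate to $x^d$ or to $\pm T_d$ by a M\"obius transformation sending the fixed point to $\infty$.
\end{enumerate}
\end{theoremx}

Our last result concerns the opposite end of the scale.

\begin{theoremx} \label{thm:C}
Let $p$ be odd.
\begin{enumerate}
\item In both cases, if $u,\partial_1u,\partial_2u,\partial_3u$ are algebraically independent over $K(x)$, then $u$ is hypertranscendental.
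\item In case (K), suppose that $f$ has a critical point of local degree $2$ whose forward orbit is infinite and disjoint from the forward orbits of the other critical points. Then $u$ is hypertranscendental.
\end{enumerate}
\end{theoremx}

Here the forward orbit of a point includes the point itself. Part 2 applies to $\lambda x+x^2$ for every $\lambda$ transcendental over $\Fp$.

\subsubsection{Ingredients of the proofs}

As in \cite{Cas06,DF21}, we regard the functional equation as a system of difference equations for the derivatives, and we study the symmetries of their algebraic relations. These symmetries form groups of jets, whose dimensions are bounded when $u$ is hyperalgebraic. Over $\mathbb C$ one can then appeal to Lie's classification of finite-dimensional Lie algebras of vector fields on the line. In characteristic $p$ vector fields see too little, and wild ramification has to be controlled. Three ingredients deal with these difficulties.

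The first is a rescaling argument at a wildly ramified zero of the Poincar\'e function (Lemma \ref{lem:additive} and Proposition \ref{prop:tame}). In the limit the symmetries become additive series. A nontrivial additive series tangent to the identity has infinite order, whereas a connected unipotent group of dimension $D$ is killed by $p^D$. This shows that such zeros cannot occur.

The second is a substitute for Lie's classification (Proposition \ref{prop:Lie}). It shows that, after a tame change of variable, the deck transformations of the Poincar\'e function are M\"obius transformations. As in Ritt's work \cite{Rit22,Rit26}, the function is then periodic, and its periods give a Drinfeld module.

The third concerns case (B), where no global Poincar\'e function is available. There the groups of jets commute with an automorphism of infinite order of the formal multiplicative group. A rigidity property of such automorphisms, of the kind proved by Lubin and Sarkis \cite{LS07}, makes these groups trivial. We finish by working with divisors modulo a large power of $p$.

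\subsubsection{Plan of the paper}

\begin{itemize}
\item In \S\ref{sec:jets} we prove the results on hyperderivatives and on groups of jets which do not involve $f$.
\item In \S\ref{sec:Koenigs} we study the deck transformations of Poincar\'e functions and prove Theorem \ref{thm:A}.
\item In \S\ref{sec:Bottcher} we introduce the Galois groups of the jets of $u$ and prove Theorem \ref{thm:B}.
\item In \S\ref{sec:applications} we apply both constructions to prove Theorem \ref{thm:C}, and we indicate what is left open.
\end{itemize}

\section{Groups of jets of bounded dimension} \label{sec:jets}

This section is independent of dynamics. Its main results, Lemma \ref{lem:additive} and Proposition \ref{prop:Lie}, restrict the elements of a sequence of groups of jets of bounded dimension.

\subsection{Preliminaries on hyperderivatives}

\begin{lemma} \label{lem:invariance}
Let $F\in K((x))$ be nonconstant. The number $\delta_n(F)$ is unchanged by an extension of $K$. It is also unchanged if $F$ is replaced by one of the following:
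\begin{enumerate}
\item $M\circ F$, where $M$ is a M\"obius transformation;
\item $F(x^e)$, where $p\nmid e$;
\item the compositional inverse of $F$, when $\ord F=1$.
\end{enumerate}
If $F$ is algebraic over $K(x)$, then $\delta_n(F)=1$.
\end{lemma}

\begin{proof}
An extension $K'$ of $K$ is linearly disjoint from $K((x))$ over $K$, which gives the first assertion. Part 1 is clear. Part 2 holds because $(x+t)^e-x^e$ is an invertible series in $t$ over $K(x)$. If $G$ is the inverse of $F$ and $z=F(x)$, then $F(x+t)-F(x)$ and $G(z+t)-G(z)$ are inverse series in $t$, which gives Part 3. Finally, an algebraic $F\in K((x))$ is separable over $K(x)$. By Hensel's lemma $F(x+t)$ then has coefficients in $K(x,F)$.
\end{proof}

In particular, our problem only depends on the conjugacy class of $f$ with its fixed point. The next lemma says that relations never come alone.

\begin{lemma} \label{lem:two relations}
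If $\delta_n(F)\geq n+1$ for all $n$, then $F$ is hypertranscendental.
\end{lemma}

\begin{proof}
Suppose that $P(x,F,\dots,\partial_nF)=0$ with $P\in K[x,X_0,\dots,X_n]$ nonzero of minimal total degree. If all $\partial P/\partial X_i$ were zero, then differentiating the relation would give $\partial P/\partial x=0$ by minimality. Then $P$ would be a $p$-th power, which is impossible. So there is a largest $i$ with $P_i:=\partial P/\partial X_i\neq 0$. By minimality the value of $P_i$ at $(x,F,\dots,\partial_nF)$ is nonzero.

Let $Q>2n$ be a power of $p$. We replace $x$ by $x+t$ in the relation and take the coefficient of $t^Q$, using
\[ (\partial_lF)(x+t)=\sum_k\binom{l+k}{l}\partial_{l+k}F\,t^k. \]
A variable $X_l$ with $l>i$ occurs in $P$ only through $X_l^p$, so it contributes derivatives of order at most $n+Q/p<Q$. Hence the highest derivative in the resulting identity is $\partial_{Q+i}F$. It occurs linearly, with coefficient $\binom{Q+i}{i}P_i=P_i$. So it lies in the field generated by $x$ and the lower derivatives. Together with the first relation this gives $\delta_{Q+i}(F)\leq Q+i$, a contradiction.
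\end{proof}

\subsection{Notation for jets}

Let $J$ be the group, under composition, of series $a_1t+a_2t^2+\cdots$ with $a_1$ invertible. Let $J_n$ be the group of such series modulo $t^{n+1}$. It is a connected solvable algebraic group of dimension $n$, and its unipotent elements are those with $a_1=1$. The series $\alpha t$ are called \emph{homotheties}. We identify the tangent vector $t+\varepsilon X(t)$ at the identity with $X(t)$.

In the rest of this section $\bC$ is an algebraically closed field of characteristic $p$, and $H_n\subset J_n$ ($n\geq 1$) are closed subgroups over $\bC$ with
\begin{equation} \label{eq:bounded}
\dim H_n\leq D\quad\text{for all } n.
\end{equation}
Closed subgroups are always reduced, hence smooth. For $g\in J(\bC((s)))$ we write $g\in H$ if, for every $n$, the image of $g$ in $J_n$ satisfies the equations of $H_n$. This property is preserved by composition, by inversion, and by substituting a nonzero element of $s\bC[[s]]$ for $s$. For $g\in J(\bC[[s]])$ it is also preserved by reduction modulo $s$.

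\subsection{Additive limits}

\begin{lemma} \label{lem:additive}
Let $\varphi\in J(\bC)$ be additive and let $R,S$ be positive integers. For $\beta\in\bC^\times$ put
\[ x_\beta(t):=\beta^R\varphi^{-1}\bigl(\beta^{-S}\varphi(t)\bigr). \]
Suppose that for every $\beta$ there is $g\in H$ such that $s^{-R}g(s^Rt)$ lies in $J(\bC[[s]])$ and reduces to $x_\beta$. Then $\varphi$ is a homothety.
\end{lemma}

\begin{proof}
Conjugate $H_n$ over $\bC((s))$ by the homothety $s^Rt$, and take the closure in $J_n$ over $\bC[[s]]$. This closure is flat, so its special fibre has dimension at most $D$. The special fibre contains the group generated by the $x_\beta$. Hence the Zariski closure $L_n$ of this group has dimension at most $D$. It is connected, because the $x_\beta$ form an irreducible family containing $x_1=t$.

The unipotent elements of the connected solvable group $L_n$ form a connected closed subgroup, which is a successive extension of at most $D$ copies of $\mathbb G_a$ (see \cite[10.6 and 10.9]{Bor91}). They are therefore killed by $p^D$.

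The series $y=x_\beta\circ x_{\beta'}\circ x_{\beta\beta'}^{-1}$ has linear coefficient $1$. So its $p^D$-th iterate is trivial in every $J_n$, and hence in $J$. Additive series form a ring of characteristic $p$ under addition and composition, and this ring has no zero divisors. In it we have $(y-1)^{p^D}=0$, so $y=1$.

Write $x_\beta=A_\beta\circ B_\beta$ with $A_\beta(t)=\beta^Rt$ and $B_\beta(t)=\varphi^{-1}(\beta^{-S}\varphi(t))$. Both $A$ and $B$ are homomorphisms in $\beta$. The relation $y=1$ thus says that $B_\beta$ commutes with every $A_{\beta'}$, that is, with every homothety. Hence $B_\beta(t)=\beta^{-S}t$. This means that $\varphi$ commutes with all homotheties, so it is one itself.
\end{proof}

\subsection{A substitute for Lie's classification}

For $g\in J(\bC)$ we put $g^{[s]}(t):=g(s+t)-g(s)\in J(\bC[[s]])$.

\begin{proposition} \label{prop:Lie}
Suppose that every $H_n$ contains the homotheties. If $g\in J(\bC)$ satisfies $g^{[s]}\in H$, then $g$ is a M\"obius transformation.
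\end{proposition}

\begin{proof}
Let $B$ be the set of all $g\in J(\bC)$ with $g^{[s]}\in H$. The formula $(g\circ h)^{[s]}=g^{[h(s)]}\circ h^{[s]}$ shows that $B$ is a group. It contains the homotheties, and it is defined by polynomial equations in the coefficients of $g$. It is enough to treat the subgroup $U$ of those $g\in B$ with $g'(0)=1$. We may assume that $U$ is nontrivial.

\medskip
\noindent{\bf Step 1.} We find a one-parameter subgroup of $U$.

Let $U_n$ be the Zariski closure of the image of $U$ in $J_n$. Setting $s=0$ shows that $U_n\subset H_n$. The homomorphisms $U_{n+1}\to U_n$ are dominant, hence surjective. Since $U$ is defined by polynomial equations, $U=\varprojlim U_n(\bC)$.

The kernel of $U_{n+1}(\bC)\to U_n(\bC)$ is a subgroup of $\{t+bt^{n+1}\}\simeq\bC$ which is normalized by the homotheties. So it is $0$ or $\bC$. By \eqref{eq:bounded} there is a largest $N\geq 1$ for which the kernel of $U_{N+1}(\bC)\to U_N(\bC)$ is $\bC$. Thus for each $b\in\bC$ there is a unique $g_b\in U$ with $g_b\equiv t+bt^{N+1}\pmod{t^{N+2}}$. Uniqueness gives
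\begin{equation} \label{eq:root}
g_b\circ g_{b'}=g_{b+b'},\qquad \alpha^{-1}g_b(\alpha t)=g_{\alpha^Nb}(t).
\end{equation}

\medskip
\noindent{\bf Step 2.} We compute $g_b$.

The series $g_1$ has order $p$, and it is classical that this forces $p\nmid N$ (see \cite{Klo00}). Indeed, let $\nu(t)$ be a uniformizer of the fixed field of $g_1$ in $\bC((t))$. The formula for the different gives $\ord\nu'=(p-1)(N+1)$, and the order of a derivative is never $-1$ modulo $p$.

Taking for $\alpha$ an $N$-th root of unity in \eqref{eq:root}, and then an arbitrary element, we find $g_b=t\,\Phi(bt^N)$ for some $\Phi=1+X+\cdots\in\bC[[X]]$. The group law becomes $\Phi(X)\Phi(Y\Phi(X)^N)=\Phi(X+Y)$. Put $A=\Phi^{-N}=1-NX+\cdots$. Replacing $Y$ by $A(X)Y$ we obtain
\[ A\bigl(X+A(X)Y\bigr)=A(X)A(Y). \]
The right side is symmetric in $X$ and $Y$, and $A-1$ is invertible under composition. Hence $X+A(X)Y=Y+A(Y)X$, so that $(A(X)-1)/X$ is constant. Therefore
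\[ g_b=t\,(1-Nbt^N)^{-1/N}. \]

\medskip
\noindent{\bf Step 3.} We show that $N=1$.

For $g=g_1$ we have $g^{-1}\circ g^{[s]}\in H$, and modulo $s^2$
\[ g^{-1}\circ g^{[s]}\equiv t+s\Bigl(1-\frac1{g'(t)}\Bigr)=t+s\bigl(1-(1-Nt^N)^{1+1/N}\bigr). \]
So the truncation of $1-(1-Nt^N)^{1+1/N}$ lies in the tangent space of $H_n$ at the identity. This space has dimension at most $D$. It is spanned by monomials, because it is stable under conjugation by homotheties. Since $n$ is arbitrary, $(1-NX)^{1+1/N}$ is a polynomial in $X$. Its $N$-th power is $(1-NX)^{N+1}$, so $N=1$.

It follows that $U$ consists of the series $g_b=t/(1-bt)$, as required.
\end{proof}

\section{Koenigs coordinates} \label{sec:Koenigs}

Throughout this section we are in case (K). We turn the inverse $\psi$ of $u$ into a meromorphic function, and we show that its deck transformations preserve the algebraic relations between its hyperderivatives. The results of \S\ref{sec:jets} then give Theorem \ref{thm:A}.

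\subsection{The Poincar\'e function} \label{sec:Poincare}

Let $K_0\subset K$ be a finitely generated field containing the coefficients of $f$, and hence those of $\psi$. Since $\lambda$ is transcendental over $\Fp$, there is an absolute value on $K_0$ with $|\lambda|>1$. We embed $K_0$ in a complete algebraically closed valued field $\bC$; it is uncountable. By Lemma \ref{lem:invariance} the numbers $\delta_n(u)=\delta_n(\psi)$ are the same over $K$ and over $\bC$. By the Nullstellensatz, $f$ is conjugate to a subadditive polynomial over one of these fields if and only if it is so over the other. We therefore work over $\bC$.

We use the following standard facts (see \cite[Chapter 2]{Gos96} and \cite{FvdP04}). A nonzero meromorphic function on $\bC$ has finitely many zeros and poles in each disc, and it is constant if it has none at all. In particular, a nonconstant one omits at most one value in $\bP^1(\bC)$. Meromorphic functions on a connected rigid analytic open subset of $\bP^1$ obey the identity theorem, and those on $\bP^1$ are rational.

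After scaling $x$ we can write $f=\lambda(x+\sum_{i\geq2}a_ix^i)$ with $|a_i|\leq 1$. The equation $\psi(\lambda z)=f(\psi(z))$ shows by induction that the coefficients of $\psi$ have absolute value at most $1$. So $\psi$ converges near $0$, and the formula
\begin{equation} \label{eq:extension}
\psi(z)=f^k(\psi(\lambda^{-k}z))
\end{equation}
extends it to a meromorphic function on $\bC$. Here $f^k$ is the $k$-th iterate. The function $\psi$ is not rational, as one sees by comparing degrees.

If $\psi$ omits a value $c$, then it omits every point of $f^{-1}(c)$. So $f^{-1}(c)=\{c\}$, and $c$ is a critical fixed point. Since $f$ has local degree $1$ at $0$, there is $c\neq 0$ with $f(c)=0$. This value is attained, say $c=\psi(a)$. Thus $\psi$ has a zero $z_1=\lambda a\neq 0$, which we fix.

\subsection{Deck transformations} \label{sec:deck}

Let $\Psi$ be a meromorphic function on $\bC$ with $\Psi'\neq 0$ and
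\[ \Psi(\mu w)=f(\Psi(w)),\qquad |\mu|>1. \]
We shall take $\Psi(w)=\psi(w^e)$ with $p\nmid e$ and $\mu^e=\lambda$. We put
\[ \bPsi(w;t):=\Psi(w(1+t))=\sum_{i\geq 0}w^i\partial_i\Psi(w)\,t^i. \]
We view $\mathbb A^{n+1}$ as the space of polynomials $X_0+\dots+X_nt^n$ modulo $t^{n+1}$, on which $J_n$ acts by substitution. Let $Z_n\subset\mathbb A^{n+1}$ be the irreducible variety defined by all polynomials over $\bC$ which vanish at $\bPsi(w;t)$. Let $H_n\subset J_n$ be the stabilizer of $Z_n$. The action is free where $X_1\neq 0$, so
\begin{equation} \label{eq:dim}
\dim H_n\leq\dim Z_n\leq\delta_n(\Psi).
\end{equation}
We use the notation $g\in H$ of \S\ref{sec:jets} whether or not these dimensions are bounded.

\begin{proposition} \label{prop:deck}
Let $a\in\bC^\times$ and $\gamma\in\bC[[s]]$ be such that $\Psi(a(1+s))=\Psi(\gamma(s))$ in $\bC((s))$. Then
\[ g_s(t):=\frac{\gamma(s+(1+s)t)}{\gamma(s)}-1\in H. \]
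\end{proposition}

\begin{proof}
Differentiating the hypothesis gives $\gamma'\neq 0$, so $g_s\in J(\bC((s)))$. Replacing $s$ by $s+(1+s)t$ in the hypothesis gives $\bPsi(a(1+s);t)=\bPsi(\gamma(s);g_s(t))$. We apply $f^k$ to both sides and get
\begin{equation} \label{eq:twisted}
\bPsi(\mu^ka(1+s);t)=\bPsi(\mu^k\gamma(s);g_s(t))\qquad\text{for all } k\geq 0.
\end{equation}

Let $P$ be a polynomial vanishing on $Z_n$. For a variable $G\in J_n$ we write
\[ P\bigl(\bPsi(w;G(t))\bigr)=\sum_{i=1}^rF_i(w)Q_i(G), \]
where the $Q_i$ are polynomials over $\bC$ and the $F_i$ are linearly independent meromorphic functions. As $P$ varies, the common zero set of the $Q_i$ is $H_n$.

After a change of basis the $F_i$ have distinct orders $\nu_i$ at $0$. The leading coefficient at $0$ of
\[ \Delta(w)=\det\bigl(F_i(\mu^kw)\bigr)_{1\leq i\leq r,\ 0\leq k<r} \]
is a nonzero multiple of the Vandermonde determinant of the $\mu^{\nu_i}$. So $\Delta\neq 0$, and $\Delta(\gamma(s))\neq 0$ because $\gamma$ is nonconstant. On the other hand, $P$ vanishes at the left side of \eqref{eq:twisted}. Hence $\sum_iF_i(\mu^k\gamma(s))Q_i(g_s)=0$ for all $k\geq 0$. It follows that $Q_i(g_s)=0$ for all $i$.
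\end{proof}

\subsection{Zeros are tame}

\begin{proposition} \label{prop:tame}
If $\psi$ is hyperalgebraic, then the order $e$ of $\psi$ at $z_1$ is prime to $p$.
\end{proposition}

\begin{proof}
We take $\Psi=\psi$, so that \eqref{eq:bounded} holds by \eqref{eq:dim}. There is a series $h=c_0s^e+\cdots$ with $c_0\neq 0$ and $\psi(z_1(1+s))=\psi(h(s))$. By Proposition \ref{prop:deck}, for every nonzero $\sigma\in s\bC[[s]]$ we have
\[ g_\sigma(t)=\sum_{i\geq1}\frac{(\partial_ih)(\sigma)}{h(\sigma)}(1+\sigma)^it^i\in H. \]

Suppose that $p\mid e$. Let $c_is^{\nu_i}$ be the leading term of $\partial_ih$, with $\nu_i=\infty$ if $\partial_ih=0$. Then $e\leq\nu_1<\infty$ and $\nu_e=0$. Hence
\[ r:=\max_{i\geq 2}\frac{\nu_1-\nu_i}{i-1} \]
exists and satisfies $r>1$. We have $\nu_i+ir\geq\nu_1+r$ for all $i\geq 1$. Equality holds on a finite set $I$ which contains $1$ and at least one other index. We write $r=R/N$ with positive integers $R>N$, and we put
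\[ S:=N(\nu_1-e)+R>0,\qquad\varphi(t):=\sum_{i\in I}\frac{c_i}{c_0}t^i. \]

We claim that $\varphi$ is additive. If $\sigma$ has leading term $s^N$ and $y\in\bC$, then Taylor's formula gives
\[ h(\sigma+ys^R)-h(\sigma)\equiv c_0\,\varphi(y)\,s^{Ne+S}\pmod{s^{Ne+S+1}}. \]
Since $R>N$, this applies both to $\sigma=s^N$ and to $\sigma=s^N+y's^R$ with $y'\in\bC$. Comparing the results gives $\varphi(y+y')=\varphi(y)+\varphi(y')$, as claimed.

For $\beta\in\bC^\times$ let $\sigma_\beta=(\beta s)^N$. The coefficient of $t^i$ in $s^{-S}g_{\sigma_\beta}(s^Rt)$ has order $N(\nu_i+ir-\nu_1-r)$. So this series lies in $J(\bC[[s]])$, and its reduction is $\beta^S\varphi(\beta^{-R}t)$. Consequently $g=g_{\sigma_\beta}^{-1}\circ g_{\sigma_1}$ belongs to $H$, and $s^{-R}g(s^Rt)$ reduces to $\beta^R\varphi^{-1}(\beta^{-S}\varphi(t))$. By Lemma \ref{lem:additive}, $\varphi$ is a homothety. This contradicts $|I|\geq 2$.
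\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\subsubsection{Necessity}

Suppose that $\psi$ is hyperalgebraic, and let $e$ and $h$ be as above. We now take $\Psi(w)=\psi(w^e)$ and $\mu^e=\lambda$. By Lemma \ref{lem:invariance} and \eqref{eq:dim}, the groups $H_n$ attached to $\Psi$ satisfy \eqref{eq:bounded}.

\medskip
\noindent{\bf Step 1.} The groups $H_n$ contain the homotheties.

Choose $w_1$ with $w_1^e=z_1$. As $p\nmid e$, we can write $h((1+s)^e-1)=\gamma(s)^e$ with $\ord\gamma=1$. Then $\Psi(w_1(1+s))=\Psi(\gamma(s))$. Proposition \ref{prop:deck} gives $g_\sigma=\gamma(\sigma)^{-1}\kappa_\sigma\in H$ for all nonzero $\sigma\in s\bC[[s]]$, where
\[ \kappa_\sigma(t)=\gamma(\sigma+(1+\sigma)t)-\gamma(\sigma). \]
Each $\kappa_\sigma$ lies in $J(\bC[[s]])$ and reduces to $\gamma(t)$. Therefore, for $\beta\in\bC^\times$, the series
\[ g_{\beta s}\circ g_s^{-1}(t)=\gamma(\beta s)^{-1}\,(\kappa_{\beta s}\circ\kappa_s^{-1})(\gamma(s)t) \]
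lies in $J(\bC[[s]])$ and reduces to $t/\beta$. So $t/\beta\in H$.

\medskip
\noindent{\bf Step 2.} The deck transformations of $\Psi$ are affine.

Call $c\in\bC$ \emph{good} if it is a value of $\Psi$, is not a critical value of $\Psi$, and differs from $\Psi(0)$. All but countably many $c$ are good. Let $\Psi(a)=\Psi(b)$ be good. There is a series $\gamma$ with $\gamma(0)=b$, $\gamma'(0)\neq 0$ and $\Psi(a(1+s))=\Psi(\gamma(s))$. By Proposition \ref{prop:deck} and Step 1,
\[ \gamma(s+t)-\gamma(s)=\gamma(s)\,g_s\bigl(t/(1+s)\bigr)\in H. \]
Proposition \ref{prop:Lie} shows that $\gamma$ is a M\"obius transformation.

We thus have a M\"obius transformation $M$ with $M(a)=b$ and $\Psi\circ M=\Psi$ near $a$. By the identity theorem this equality holds on the complement of $\{\infty,M^{-1}(\infty)\}$. If $M(\infty)\neq\infty$, it extends $\Psi$ meromorphically to $\infty$, which is impossible because $\Psi$ is not rational. So $M$ is affine.

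Let $\Gamma$ be the group of affine maps $M$ with $\Psi\circ M=\Psi$. We have shown that $\Gamma$ acts transitively on every good fibre of $\Psi$. The functional equation gives $\mu\Gamma\mu^{-1}\subset\Gamma$.

\medskip
\noindent{\bf Step 3.} We determine $\Gamma$ and $\Psi$.

Let $\Lambda\subset\bC$ be the group of translations in $\Gamma$. It meets every disc in a finite set, and $\mu\Lambda\subset\Lambda$.

Suppose that $\Lambda=0$. Then $\Gamma$ is abelian, so it fixes a point of $\bC$. Its order divides the local degree of $\Psi$ at this point. Thus $\Gamma$ is finite and $\mu\Gamma\mu^{-1}=\Gamma$. If $f(\Psi(a))=f(\Psi(b))$ is good, then $\mu b\in\Gamma\mu a$, so $b\in\Gamma a$ and $\Psi(a)=\Psi(b)$. Hence all but countably many fibres of $f$ are single points. This is absurd, since $f$ is separable of degree at least $2$.

So $\Lambda\neq 0$. The linear part of an element of $\Gamma$ is a root of unity, as one sees by expanding $\Psi$ at a fixed point. These linear parts preserve $\Lambda$, so they form a finite cyclic group, of order $n$ prime to $p$. Therefore $\Gamma$ is generated by $\Lambda$ and a rotation of order $n$ about some point $w_0$. We put
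\[ e_\Lambda(w):=w\prod_{0\neq\omega\in\Lambda}(1-w/\omega),\qquad E(w):=e_\Lambda(w-w_0)^n. \]
The function $e_\Lambda$ is entire and additive with kernel $\Lambda$, and it commutes with the $n$-th roots of unity. Thus the fibres of $E$ are the orbits of $\Gamma$.

Let $\Psi(a_1)\neq\Psi(a_2)$ be good values with $E(a_1)E(a_2)\neq 0$. The functions
\[ \frac{\Psi-\Psi(a_1)}{\Psi-\Psi(a_2)}\qquad\text{and}\qquad\frac{E-E(a_1)}{E-E(a_2)} \]
have the same divisor, so they are proportional. Hence $\Psi=M\circ E$ for a M\"obius transformation $M$. The conjugate $F=M^{-1}\circ f\circ M$ satisfies $E(\mu w)=F(E(w))$.

\medskip
\noindent{\bf Step 4.} We conclude.

The function $E$ maps a coset of $\mu^{-1}\Lambda$ into a single fibre of $F$. So $\Lambda$ has finite index in $\mu^{-1}\Lambda$. As in the analytic construction of Drinfeld modules \cite[\S4.3]{Gos96}, a comparison of divisors gives $e_\Lambda(\mu w)=\phi(e_\Lambda(w))$, where $\phi$ is the additive polynomial
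\[ \phi(x)=\mu x\prod_{0\neq\omega\in\mu^{-1}\Lambda/\Lambda}\bigl(1-x/e_\Lambda(\omega)\bigr). \]
With $c=e_\Lambda((\mu-1)w_0)$ we obtain
\[ F(x^n)=(\phi(x)+c)^n. \]
If $n=1$, moving a finite fixed point of $F$ to $0$ by a translation conjugates $F$ to $\phi$. If $n>1$, let $\zeta\neq 1$ be an $n$-th root of unity. Then $\phi(\zeta x)+c$ is a constant multiple of $\phi(x)+c$. The linear terms show that the constant is $\zeta$, and the constant terms then give $c=0$. In both cases $f$ is conjugate to a subadditive polynomial.

\subsubsection{Sufficiency}

Let $F(x^n)=\phi(x)^n$, and consider a fixed point of $F$ whose multiplier $\lambda$ is neither zero nor a root of unity. It is not $\infty$, so we can write it as $x_0^n$. After multiplying $\phi$ by an $n$-th root of unity we have $\phi(x_0)=x_0$. Put $\mu=\phi'(0)$. Then $\lambda=\mu$ if $x_0\neq 0$, and $\lambda=\mu^n$ if $x_0=0$.

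There is an additive series $\exp_\phi(z)=z+\cdots$ with $\exp_\phi(\mu z)=\phi(\exp_\phi(z))$. Its hyperderivatives of positive order are constants, so $(x_0+\exp_\phi(z))^n$ is hyperalgebraic. If $x_0\neq 0$, this series is the inverse of the Koenigs coordinate, up to normalization. If $x_0=0$, it equals $\psi(z^n)$. Lemma \ref{lem:invariance} completes the proof of Theorem \ref{thm:A}. \qed

\section{B\"ottcher coordinates} \label{sec:Bottcher}

We return to the field $K$. We first attach Galois groups to the jets of $u$. This construction covers both cases (K) and (B), and it will be used again in \S\ref{sec:applications}. We then prove Theorem \ref{thm:B}.

\subsection{The Galois groups of the jets}

In case (K) we set $m=1$. We put $[m](t):=(1+t)^m-1$ and
\[ j(t):=\frac{u(x+t)}{u(x)}-1=\sum_{i\geq1}u_it^i,\qquad u_i:=\frac{\partial_iu}{u}. \]
Let $\tau$ be the endomorphism $G\mapsto G\circ f$ of $K((x))$. Since $f$ is separable, the series $\Theta(t):=f(x+t)-f(x)$ lies in $J(K(x))$. The functional equation of $u$ gives
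\begin{equation} \label{eq:system}
\tau(j)=[m]\circ j\circ\Theta^{-1}.
\end{equation}

We extend $\tau$ to an automorphism of an algebraic closure $\mathcal L$ of $K((x))$. It restricts to an automorphism of the algebraic closure $k$ of $K(x)$ in $\mathcal L$.

For $r\geq 1$ the fixed field of $\tau^r$ in $\mathcal L$ is $K$. In case (B) this holds because $\tau$ multiplies the valuation by $m$ and the residue field is $K$. In case (K), $\tau^r$ acts on $K((x))=K((u))$ by $u\mapsto\lambda^ru$, so the minimal polynomial of a fixed element has coefficients in $K$.

The following is a form of the torsor theorem of difference Galois theory (compare \cite[Chapter 1]{vdPS97}). We include a proof adapted to our setting.

\begin{proposition} \label{prop:Galois}
There are connected closed subgroups $W_n\subset J_n$ over $K$ with the following properties:
\begin{enumerate}
\item $\dim W_n=\trdeg_{K(x)}K(x,u_1,\dots,u_n)$;
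\item truncation maps $W_{n+1}$ onto $W_n$;
\item $W_n$ is normalized by $[m]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We fix $n$ and regard all series as points of $J_n$. Let $E=k(u_1,\dots,u_n)$, and let $Y$ be the locus of $j$ over $k$. By \eqref{eq:system}, $\tau$ is an automorphism of $E$. So it acts on the fraction field $E'$ of the domain $E\otimes_kE$. We identify $E$ with $E\otimes 1$, and we write $j^*$ for the copy of $j$ in $1\otimes E$.

Put $g=j^*\circ j^{-1}$, and let $W_n$ be the locus of $g$ over $K$. By \eqref{eq:system} we have $\tau(g)=[m]\circ g\circ[m]^{-1}$. As $\tau$ fixes $K$, the variety $W_n$ is stable under conjugation by $[m]$. The element $[m]\in J_n(\Fp)$ has finite order $r$, so the coefficients of $g$ are fixed by $\tau^r$.

The fixed field of $\tau^r$ in $E'$ is linearly disjoint from $E$ over $K$. To see this, take a shortest $E$-linear relation between fixed elements, with one coefficient equal to $1$. Applying $\tau^r$ and subtracting shows that all its coefficients are fixed, so they lie in $K$.

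It follows that the locus of $g$ over $E$ is $(W_n)_E$. Since the locus of $j^*$ over $E$ is $Y_E$, we obtain
\begin{equation} \label{eq:coset}
Y_E=(W_n)_E\circ j.
\end{equation}
Let $w\in W_n(K)$. Then $w\circ j\in Y$, and so $w\circ Y\subset Y$ because $j$ is generic in $Y$. By \eqref{eq:coset} this means that $w\circ W_n\subset W_n$, and equality holds by irreducibility. As $W_n$ contains the identity, it is a group. Properties 1 and 2 follow from \eqref{eq:coset}, since a dominant homomorphism of algebraic groups is surjective.
\end{proof}

\subsection{Algebraicity of the logarithmic hyperderivatives}

The next lemma is a version for the multiplicative group of the centralizer theorem of Lubin and Sarkis \cite{LS07}. We give the short argument.

\begin{lemma} \label{lem:centralizer}
Let $M>1$ be an integer with $M\equiv 1\pmod p$. If $w\in tK[[t]]$ commutes with $[M]$, then $w$ has coefficients in $\Fp$.
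\end{lemma}

\begin{proof}
Put $X=1+t$ and $G(X)=1+w(t)=1+at+\cdots$, so that $G(X^M)=G(X)^M$. Write $M^{p^k}=1+cQ$, where $Q$ is a power of $p$ and $p\nmid c$. Then $Q$ tends to infinity with $k$. Modulo $t^{2Q}$ we have
\[ G(X^{1+cQ})\equiv G+ct^QXG',\qquad G^{1+cQ}\equiv G+ca^Qt^QG. \]
Hence $XG'\equiv a^QG\pmod{t^Q}$. The constant terms give $a^Q=a$, and letting $k$ grow we get $XG'=aG$.

The derivation $X\,d/dX$ is equal to its $p$-th power, so $a\in\Fp$. If $i$ is an integer lifting $a$, then $X^{-i}G$ has derivative zero. Thus $G=X^iG_1^p$ with $G_1\in1+tK[[t]]$, and $G_1$ satisfies the same functional equation as $G$. By induction, $G$ is congruent to an integral power of $X$ modulo $t^{p^k}$ for every $k$.
\end{proof}

\begin{proposition} \label{prop:algebraic}
In case (B), if $u$ is hyperalgebraic, then every $u_i$ is algebraic over $K(x)$.
\end{proposition}

\begin{proof}
Choose $n_0$ such that $\dim W_n$ is constant for $n\geq n_0$. Choose a power $M>1$ of $m$ such that $[M]$ is trivial in $J_{n_0}$; in particular $M\equiv1\pmod p$. For $n\geq n_0$, the commutator with $[M]$ maps the connected group $W_n$ into the finite kernel of $W_n\to W_{n_0}$. So this commutator is trivial.

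Every element of $\varprojlim W_n(K)$ therefore commutes with $[M]$. By Lemma \ref{lem:centralizer} it has coefficients in $\Fp$. Since the limit maps onto each $W_n(K)$, all the $W_n$ are finite. We conclude by Proposition \ref{prop:Galois}, Part 1.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

The implication $(3)\Rightarrow(2)$ follows from the definition of $T_d$, and $(2)\Rightarrow(1)$ is contained in Lemma \ref{lem:invariance}. We assume (1) and prove (3).

\medskip
\noindent{\bf Step 1.} We lift $f$ to an auxiliary curve.

Let $Q>d^{2d-2}$ be a power of $p$, and put $L=K(x,u_1,\dots,u_{Q-1})\subset K((x))$. By Proposition \ref{prop:algebraic} this is a finite extension of $K(x)$, and it is separable. By \eqref{eq:system} we have $\tau(L)\subset L$.

Let $\mathcal X$ be the smooth projective curve with function field $L$, and let $\tilde f:\mathcal X\to\mathcal X$ be the map induced by $\tau$. It lifts $f$, so it is separable of degree $d$. The inclusion $L\subset K((x))$ defines a point $o\in\mathcal X$, which $\tilde f$ fixes with local degree $m\geq 2$. By the Riemann-Hurwitz formula $\mathcal X$ has genus $0$, and the different of $\tilde f$ has degree $2d-2$.

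\medskip
\noindent{\bf Step 2.} We construct a divisor which is invariant modulo $Q$ up to the factor $m$.

Write $u=\sum_{0\leq i<Q}a_ix^i$, where the $a_i$ are $Q$-th powers in $K((x))$. For $n<Q$ we have $\partial_nu=\sum_i\binom in a_ix^{i-n}$. This system is unitriangular, so $a_i/u\in L$ for all $i$. We choose a nonzero $a=a_i$ and put $U=u/a\in L$.

The element $\tau(U)/U^m=a^m/\tau(a)$ is a $Q$-th power in $K((x))$. It is then a $Q$-th power in $L$, because in both fields the $p$-th powers are the elements killed by $d/dx$. Writing $e_P$ for the local degree of $\tilde f$ at $P$, we get
\begin{equation} \label{eq:divisor}
e_P\,\ord_{\tilde f(P)}U\equiv m\,\ord_PU\pmod Q\qquad\text{for all }P\in\mathcal X.
\end{equation}
Moreover $\ord_oU\equiv1\pmod Q$.

\medskip
\noindent{\bf Step 3.} We show that $L=K(u)$ and $m=d$.

Let $S$ be the set of points $P$ with $p\nmid\ord_PU$. It contains $o$. It has at least two elements, since the divisor of $U$ has degree zero.

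Suppose that $\tilde f^k(P')=P\in S$, with $k$ minimal for this $P$. The points $P',\dots,\tilde f^{k-1}(P')$ are distinct, and at most $2d-2$ of them are critical. So the local degree of $\tilde f^k$ at $P'$ is at most $d^{2d-2}<Q$. By \eqref{eq:divisor}, $\ord_{P'}U\neq 0$. Hence the backward orbit $\Sigma=\bigcup_{k\geq0}\tilde f^{-k}(S)$ is finite.

Since $\tilde f^{-1}(\Sigma)\subset\Sigma$, the map $\tilde f$ permutes $\Sigma$ and is totally ramified at each of its points. Each of them contributes at least $d-1$ to the different. Thus $\Sigma$ consists of exactly two points, and both are fixed because $o$ is. It follows that $m=d$, and that $L=K(y)$ for some $y$ with $\ord_oy=1$ and $\tau(y)=y^d$.

The unit $y/u\in K[[x]]$ satisfies $\tau(y/u)=(y/u)^d$. Since $p\nmid d$, a comparison of the first nonconstant terms shows that it is constant. Therefore $L=K(u)$.

\medskip
\noindent{\bf Step 4.} We identify $f$.

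By Step 3 the inverse $\pi(y)=y+\cdots$ of $u$ is a rational function, and it satisfies $\pi(y^d)=f(\pi(y))$. Since $m=d$ we have $f^{-1}(0)=\{0\}$. So the finite set $\pi^{-1}(0)$ is stable under taking $d$-th roots, and hence is contained in $\{0,\infty\}$. Thus $1/\pi$ is a Laurent polynomial, with a simple pole at $0$ and a pole of some order $e\geq 0$ at $\infty$.

If $e=0$, then $\pi$ is a M\"obius transformation and $f$ is conjugate to $x^d$ as required.

Suppose that $e\geq 1$. The series $V=u(\pi(y))\in K[[1/y]]$ has order $e$ and satisfies $V(y^d)=V(y)^d$. As in Step 3, this forces $V=\zeta y^{-e}$ with $\zeta^{d-1}=1$. Hence $\pi(y)=\pi(\zeta y^{-e})$, and comparing degrees gives $e=1$. So $1/\pi=y^{-1}+c+\zeta^{-1}y$ for some $c\in K$.

Put $y=\eta y'$ with $\eta^2=\zeta$. Then $1/\pi$ is an affine function of $y'+1/y'$, and the map $y\mapsto y^d$ becomes $y'\mapsto\eta^{d-1}y'^d=\pm y'^d$. Thus $f$ is conjugate to $\pm T_d$, with the fixed point sent to $\infty$. This proves Theorem \ref{thm:B}. \qed

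\section{Applications to hypertranscendence} \label{sec:applications}

In \S\ref{sec:Koenigs} and \S\ref{sec:Bottcher} the groups $H_n$ and $W_n$ were small. Here we give conditions under which they are all of $J_n$. We assume that $p$ is odd in the two proofs below.

\subsection{Proof of Theorem \ref{thm:C}, Part 1}

The hypothesis and Proposition \ref{prop:Galois} give $W_3=J_3$. Let $W=\varprojlim W_n(K)$. Call an integer $i\geq 1$ \emph{full} if $W$ contains an element $t+at^{i+1}+\cdots$ for every $a\in K$. Then $1$ and $2$ are full.

We use the commutator formula familiar from the Nottingham group: the commutator of $t+at^{i+1}+\cdots$ and $t+bt^{l+1}+\cdots$ is
\[ t\pm(i-l)ab\,t^{i+l+1}+\cdots. \]
Let $n\geq 3$, and suppose that all smaller positive integers are full. If $n\not\equiv2\pmod p$, we take $(i,l)=(n-1,1)$. Otherwise we take $(i,l)=(n-2,2)$, for which $i-l\equiv-2\not\equiv0\pmod p$. In both cases $n$ is full.

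Hence $\dim W_n=n$, and $\delta_n(u)\geq n+1$ for all $n$. Lemma \ref{lem:two relations} finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:C}, Part 2}

We work over $\bC$ as in \S\ref{sec:Poincare}, and we take $\Psi=\psi$ in \S\ref{sec:deck}.

\subsubsection{A ramified deck transformation}

Let $c$ be the given critical point. Let $\mathcal P$ be the union of the forward orbits of all critical values of $f$. By \eqref{eq:extension} and the remarks following it, every point outside $\mathcal P$ is a value of $\psi$ and is not a critical value of $\psi$.

The hypothesis on $c$ shows that $c\notin\mathcal P$ and that no preimage of $f^2(c)$ is critical. So $f^2(c)$ has a preimage $c'\neq f(c)$. If $c'$ were in $\mathcal P$, it would be $f^k(c)$ for some $k\geq 1$, and $f^{k+1}(c)=f^2(c)$ would give $k=1$. Hence $c'\notin\mathcal P$.

Choose $a_1,a_2$ with $\psi(a_1)=c$ and $\psi(a_2)=c'$. Both are nonzero, because $c$ and $c'$ have infinite orbits. The function $\psi$ takes the value $f^2(c)$ with multiplicity $2$ at $a=\lambda^2a_1$, and with multiplicity $1$ at $b=\lambda a_2$. So there is a series $\gamma=b+\kappa s^2+\cdots$ with $\kappa\neq 0$ and $\psi(a(1+s))=\psi(\gamma(s))$. Since $p$ is odd, the series
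\[ \ell(s):=(1+s)\gamma'(s)/\gamma(s) \]
has a simple zero at $0$.

\subsubsection{The tangent space of $H_n$}

Let $g=g_s\in H$ be given by Proposition \ref{prop:deck}, and put $s'=s+(1+s)t$. From $1+g=\gamma(s')/\gamma(s)$ and $1+s'=(1+s)(1+t)$ we get
\[ (1+s)\frac{\partial g}{\partial s}=(1+g)\bigl(\ell(s')-\ell(s)\bigr),\qquad(1+t)\frac{\partial g}{\partial t}=(1+g)\,\ell(s'). \]
The equations of $H_n$ have coefficients in $\bC$. So $g+\varepsilon(1+s)\,\partial g/\partial s$ is a point of $H_n$ over the dual numbers. Composing on the left with $g^{-1}$, we see that the truncation of
\[ X(t):=(1+t)\Bigl(1-\frac{\ell(s)}{\ell(s')}\Bigr) \]
lies in $\mathfrak h_n\otimes_\bC\bC((s))$, where $\mathfrak h_n$ is the tangent space of $H_n$ at the identity.

As $\ell$ has a simple zero, $X(st)$ has coefficients in $\bC[[s]]$ and reduces to $t/(1+t)$. Therefore the coefficient of $t^i$ in $X$ has a pole of order exactly $i$ in $s$. These coefficients are linearly independent over $\bC$, so no nonzero linear form over $\bC$ vanishes on $\mathfrak h_n$. Hence $H_n=J_n$.

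The variety $Z_n$ thus contains the set $\{X_0=x_0,\ X_1\neq0\}$ for infinitely many $x_0$. So $Z_n=\mathbb A^{n+1}$ and $\delta_n(\psi)\geq n+1$ for all $n$. We conclude by Lemmas \ref{lem:invariance} and \ref{lem:two relations}. \qed

\begin{remark}
Let $f=\lambda x+x^2$ with $\lambda$ transcendental over $\Fp$. Its critical points are the fixed point $\infty$ and $c=-\lambda/2$. The element $f^k(c)$ is a polynomial in $\lambda$ of degree $2^k$, so the orbit of $c$ is infinite. Thus the Poincar\'e function of $f$ and all its hyperderivatives are algebraically independent over the field of rational functions.
\end{remark}

\subsection{Between the two extremes}

\begin{remark} \label{rem:between}
In any characteristic $p$, let $f=\lambda x+x^{p(p+1)}$ with $\lambda$ transcendental over $\Fp$. Then $f'=\lambda$, so $\psi'(\lambda z)=\psi'(z)$ and hence $\psi'=1$. Thus $\psi$ is not hypertranscendental. The degree of a subadditive polynomial is a power of $p$, so by Theorem \ref{thm:A} the series $\psi$ is not hyperalgebraic either.
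\end{remark}

\begin{remark}
We have not listed all maps with this intermediate behaviour. For odd $p$, Theorem \ref{thm:C} reduces that question to relations of order at most three, and we prove no analogue for $p=2$. We have also not treated inseparable maps, for which the system \eqref{eq:system} is not available.
\end{remark}

\end{document}
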